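# Exact Stability Conditions for the Lorentz- and CPT-Violating Extension of the Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree-level stability of the renormalizable Lorentz- and CPT-violating standard-model extension is studied without expanding in the coefficients or the fields. Necessary and sufficient conditions are obtained for the nonlinear gauge and Higgs energy of a given observer to be bounded below. They consist of three orthogonality relations and four inequalities on 3×3 matrices, and they make the usual electroweak vacuum a global minimum. One of them is missed by any analysis of small fluctuations. A converse is proved in the photon sector, for any CPT-even term of positive energy and any CPT-odd term: if no observer finds a nonnegative energy, some plane wave grows exponentially. With three fermion generations included, positive kinetic terms and stability for all inertial observers are shown to force Lorentz invariance.

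## 1 Introduction

The energy of the classical standard model is bounded below, and Lorentz symmetry guarantees that all inertial observers agree on this. The standard-model extension [1, 2] keeps the gauge structure, power-counting renormalizability and energy-momentum conservation, while admitting constant tensor coefficients that break Lorentz and CPT symmetry. In the review [1], positivity of the energy and microcausality are presented as expectations. The electroweak vacuum was identified in Ref. [2] by extremizing the static potential and considering fluctuations, with the CPT-odd SU(2) coefficient set to zero.

Other work has treated individual sectors. The CPT-odd photon term is unstable for a timelike coefficient [3] and consistent for a spacelike one [4], and it has been quantized with a photon mass [5]. The CPT-even term has been examined for special coefficients [6] and in premetric electrodynamics [7]. Perturbative studies of the Higgs sector include Refs. [8, 9]. For one massive fermion, Kostelecký and Lehnert found that stability or causality fails in some frame [10], and quantization with a large axial coefficient has recently been achieved [11]. On general grounds, locality and positive energy in all frames imply Lorentz-invariant dispersion laws [12]. I know of no earlier determination of the coefficients for which the full nonlinear bosonic energy is bounded below.

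That determination is the main result here (Theorem 1). It holds for coefficients of any size. Theorem 2 shows that, for photons and gluons, its conditions also mark the exact onset of exponential growth. Theorem 3 extends the conclusion of Ref. [10] to the whole interacting lagrangian. All results are at tree level. Radiative corrections and the filling of negative-energy fermion states are not treated.

Section 2 introduces the energy, section 3 contains the theorems and proofs, and section 4 gives applications.

## 2 Theoretical framework

Let $r=1,2,3$ label U(1), SU(2), SU(3), with potentials $A_r^a$ and electric and magnetic fields $E_r^a$, $B_r^a$. The hypercharge and weak potentials are also written $Y$ and $W=W^a\tau^a/2$. On the Higgs doublet, $D_\mu=\partial_\mu-igW_\mu-\frac i2g'Y_\mu$. The bosonic lagrangian of Ref. [2] can be brought to the form

$$
\mathcal L=\sum_{r,a}\big[L_r(E^a_r,B^a_r)+(k_{r\mu}x^\mu)\,E^a_r\!\cdot\! B^a_r\big]+K^{\mu\nu}(D_\mu\phi)^\dagger D_\nu\phi-\lambda y^2-y\,(b_E\!\cdot\! E_1+b_B\!\cdot\! B_1), \tag{1}
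$$

where $y=\phi^\dagger\phi-\nu^2$ and

$$
L_r(E,B)=\tfrac12E\cdot\epsilon_rE+E\cdot\kappa_rB-\tfrac12B\cdot\beta_rB .
$$

The real matrices $\epsilon_r,\kappa_r,\beta_r$ contain the CPT-even gauge coefficients, with $\epsilon_r,\beta_r$ symmetric. The terms with $k_{r\mu}=(k_{r0},\vec k_r)$ are the three Chern-Simons terms, up to total derivatives and normalization. The matrix $K$ is hermitian.

Two reductions lead to Eq. (1); compare Ref. [9]. First, for real antisymmetric $\alpha^{\mu\nu}$, integration by parts turns $i\alpha^{\mu\nu}(D_\mu\phi)^\dagger D_\nu\phi$ into $-\frac12\alpha^{\mu\nu}\phi^\dagger(gW_{\mu\nu}+\frac12g'Y_{\mu\nu})\phi$. In the notation of Ref. [2], this gives

$$
K=\eta+k_{\phi\phi}+\frac ig\,k_{\phi W},\qquad b=k_{\phi B}-\frac{g'}{2g}\,k_{\phi W},
$$

and the last term of Eq. (1) is $-\frac12y\,b^{\mu\nu}Y_{\mu\nu}$. Second, the CPT-odd Higgs coefficient $k_\phi$ is removed by a constant shift of $Y_\mu$, which changes only $\nu^2$ and the fermion coefficients $a_\mu$. This step requires ${\rm Re}\,K$ to be invertible, as is assumed. The term linear in $Y_\mu$ is omitted, since with it the usual vacuum does not solve the field equations.

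It is also assumed that $\lambda>0$ and $\nu^2>0$, and that in some frame $\epsilon_r>0$ and $K^{00}>0$. No coefficient is taken to be small. The usual vacuum is $A_r=0$, $\phi=\phi_0=(0,\nu)^T$.

Each vector $u=(1,v)$ defines a conserved energy $P_u$, the generator of translations along $u$. For $|v|<1$ it is a positive multiple of the energy of an observer with velocity $v$. To compute it, pass to the *adapted coordinates* $t$, $\vec x-vt$. The form of Eq. (1) is preserved, with

$$
E\to E'=E+v\times B,\qquad D_0\to u^\mu D_\mu,\qquad k_{r0}\to k_r\cdot u=k_{r0}+\vec k_r\cdot v .
$$

Terms linear in time derivatives drop out of the energy density. The explicit time dependence in Eq. (1) changes the integral of this density at the rate $-\sum(k_r\cdot u)\int E_r^a\cdot B_r^a$. The Chern-Simons functionals

$$
C_r=\tfrac12\int d^3x\,\varepsilon^{ijk}\big(A^a_i\partial_jA^a_k+\tfrac13g_rf^{abc}A^a_iA^b_jA^c_k\big)
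$$

obey $\dot C_r=-\int E_r^a\cdot B_r^a$. Hence

$$
P_u=\int d^3x\Big[\sum_{r,a}\tfrac12E_r'^a\cdot\epsilon_rE_r'^a+K^{00}|u^\mu D_\mu\phi|^2+\mathcal U\Big]-\sum_r(k_r\cdot u)\,C_r , \tag{2}
$$

$$
\mathcal U=\sum_{r,a}\tfrac12B_r^a\cdot\beta_r(v)B_r^a+h^{ij}(v)(D_i\phi)^\dagger D_j\phi+\lambda y^2+y\,b(v)\cdot B_1 .
$$

The symmetric matrices $\beta_r(v)$, the hermitian matrix $h(v)$ and the vector $b(v)$ are defined by

$$
\begin{aligned}
B\cdot\beta_r(v)B&=-2L_r(-v\times B,B),\\
h^{ij}(v)&=-K^{ij}+v^iK^{0j}+K^{i0}v^j-K^{00}v^iv^j,\\
b(v)\cdot B&=b_B\cdot B-b_E\cdot(v\times B).
\end{aligned}
$$

A configuration is called *localized* if its data at $t=0$ are smooth and differ from the vacuum only in a bounded region. Unless otherwise stated all localized configurations are admitted, so that the Gauss laws serve to define the charge density of matter.

Configurations without matter are treated as well. Let $\mathcal D^a_r$ be the derivative with respect to $E^a_r$ of Eq. (1) without its Chern-Simons terms, and let $\Pi$ be the Higgs momentum. The source-free Gauss laws are

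$$
(D_i\mathcal D_r^i)^a+\vec k_r\cdot B_r^a=\rho_r^a , \tag{3}
$$

where the Higgs charge $\rho$ is linear in $\Pi$. At $\phi=\phi_0$, it can take any value along the three broken generators and vanishes along the others.

## 3 Standard-Model Extension and QED Limit

### 3.1 Gauge and Higgs Sectors

**Theorem 1.** *The energy $P_u$ is bounded below on localized configurations if and only if*

$$k_1\cdot u=k_2\cdot u=k_3\cdot u=0, \tag{4}$$

$$\beta_2(v)\ge0,\qquad\beta_3(v)\ge0, \tag{5}$$

$$h(v)\ge0, \tag{6}$$

$$2\lambda\,\beta_1(v)\ge b(v)\,b(v)^T . \tag{7}$$

*In that case $P_u$ is the integral of a gauge-invariant nonnegative density, and the usual vacuum is a global minimum.*

*If Eq. (3) is imposed, conditions (4), (5) and $\beta_1(v)\ge0$ remain necessary. So do (6) and (7), provided $\kappa_r$, $\vec k_r$, $K^{0i}$ and $b_E$ vanish in adapted coordinates.*

*Proof.* Work in adapted coordinates, so that $v=0$. Sufficiency follows from Eq. (2), because

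$$
\tfrac12B\cdot\beta_1B+y\,b\cdot B+\lambda y^2=\lambda\Big(y+\frac{b\cdot B}{2\lambda}\Big)^2+\frac{2\lambda\,B\cdot\beta_1B-(b\cdot B)^2}{4\lambda}.
$$

For necessity it is enough to find one localized configuration with $P_u<0$, since disjoint translates of it have additive energies. Below, $\zeta$ is a fixed nonzero real smooth function of compact support. The configurations in the first three steps satisfy Eq. (3).

*Step 1: $k_2$ and $k_3$.* Apply to the vacuum an SU(2) or SU(3) gauge transformation of winding number $n$ that equals the identity outside a ball. All covariant fields vanish, while $C_r=\pm8\pi^2n/g_r^2$ [13]. Both signs of $n$ occur, so $k_{20}=k_{30}=0$. The same mechanism is known for Chern-Simons terms at finite fermion density [14].

*Step 2: $k_1$.* Take a pure photon field, $Y=A\cos\theta_W$, $W^3=A\sin\theta_W$, $\phi=\phi_0$, so that $D_i\phi=0$ and $y=0$. Put $k_\gamma=k_1\cos^2\theta_W+k_2\sin^2\theta_W$, and choose the $z$ axis along $\vec k_\gamma$ if that vector is nonzero. Let

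$$
Q=p^{-1}\zeta(\vec x/R)\,(\cos pz,\sin pz,0),\qquad A=\partial_zQ,\qquad \mathcal D=-|\vec k_\gamma|\,(\nabla\times Q)_z\,\hat z ,
$$

with $\mathcal D_1=\mathcal D\cos\theta_W$ and $\mathcal D_2^3=\mathcal D\sin\theta_W$. Writing $B=\nabla\times A$, one has $\nabla\cdot\mathcal D+\vec k_\gamma\cdot B=0$, which is the electromagnetic Gauss law. The $Z$ Gauss law is solved pointwise by a momentum $\Pi=O(|B|)$.

As $R\to\infty$ at fixed $p$, $B=-pA+O(1/R)$ and $\mathcal D=O(1/R)$. Therefore

$$
P_u\le R^3\Big[\big(\tfrac12k_{\gamma0}\,p+Mp^2\big)\int\zeta^2+o(1)\Big],
$$

with $M$ independent of $p$. This is negative for a small $p$ of suitable sign unless $k_{\gamma0}=0$. With step 1, it follows that $k_{10}=0$. The functionals $C_r$ are now absent from Eq. (2).

*Step 3: the magnetic terms.* Suppose $B_*\cdot\beta_rB_*<0$. Choose a unit vector $m$ orthogonal to both $B_*$ and $\kappa_rB_*$, and vectors $a,a'$ with $m\times a=B_*$ and $m\times a'=\kappa_rB_*$. Along one generator of the $r$th factor, set

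$$
A=a\,\chi,\qquad\mathcal D=\nabla\times(a'\chi)+\vec k_r\times A,\qquad\chi=s^{-1}\zeta(\vec x)\sin(s\,m\cdot\vec x),
$$

and take $\phi=\phi_0$, $\Pi=0$. Equation (3) holds exactly. For large $s$, both $E=\epsilon_r^{-1}(\mathcal D-\kappa_rB)$ and $D_\mu\phi$ are $O(1/s)$. Thus $P_u\to\frac14B_*\cdot\beta_rB_*\int\zeta^2<0$. This proves $\beta_r\ge0$ for every $r$.

In the last two steps $E=0$ and $D_0\phi=0$. Such data satisfy Eq. (3) under the proviso stated in the theorem.

*Step 4: the Higgs kinetic term.* Suppose $\xi^\dagger h\,\xi<0$ for some complex vector $\xi$. Take $\phi=\phi_0$ and $W^1_j-iW^2_j=R^{-1}\zeta(\vec x/R)\,\xi_j$, with all other potentials zero. The magnetic fields are $O(R^{-2})$, so

$$
P_u=\tfrac14g^2\nu^2R\;\xi^\dagger h\,\xi\int\zeta^2+O(1/R).
$$

This is negative for large $R$, which proves (6).

*Step 5: the mixed term.* If (7) fails, the quadratic form $\frac12B\cdot\beta_1B+y\,b\cdot B+\lambda y^2$ is negative on a nonempty open cone of pairs $(y,B)$. By rescaling, it takes a value $e_*<0$ at $y=-\nu^2$ and some $B=B_*\neq0$. The symmetric phase $\phi=0$ in this hypermagnetic field thus has negative energy density. It remains to embed a piece of that phase in the vacuum. Related symmetry restoration in external magnetic fields was studied by Ambjørn and Olesen [15].

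Use cylindrical coordinates $(\varrho,\vartheta,z)$ about $B_*$. Fix a length $\ell$, choose $R$ so that $N=g'|B_*|R^2/4$ is a large integer, and put $R'=R^2/\ell$. Let $\sigma$ be smooth, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Define

$$
Y=\tfrac12|B_*|\,\min(\varrho^2,R^2)\,\sigma(\varrho/R')\,d\vartheta .
$$

For $\varrho\ge R$ put $gW=\frac12g'Y\tau^3$, so that the field there is a pure photon field.

On $R\le\varrho\le R'$ this gives $gW=N\tau^3d\vartheta=-i\,d\mathcal G\,\mathcal G^{-1}$, with $\mathcal G=\exp(iN\vartheta\tau^3)$. Since SU(2) is simply connected, $\mathcal G$ extends smoothly over the disk $\varrho\le R$. Use the same formula to define $W$ there, so that it carries no field strength. Finally, let $\phi$ be a real multiple of $\phi_0$ that vanishes for $\varrho\le R$ and rises to $\phi_0$ at $\varrho=R+\ell$, with a fixed profile.

The energy per unit length has three parts:

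- The disk contributes $\pi R^2e_*$.
- The wall $R<\varrho<R+\ell$ has no gauge field strength and contributes $O(R)$.
- Outside the wall $D_i\phi=0$ and $y=0$, and the returning flux contributes $O(R^4/R'^2)=O(1)$.

The sum is negative for large $N$. It stays negative when the corner in $Y$ is smoothed over a short enough interval.

The fields $Y$, $W$, $\phi-\phi_0$ are now smooth and have bounded transverse support. Multiply them by a cutoff that equals 1 for $|z|\le z_0$ and has ends of fixed shape. The energy of the ends is independent of $z_0$, so $P_u<0$ for large $z_0$. ∎

Suppose that (4) holds and that (5)–(7) are strict. The energy density is then a positive-definite quadratic form in the field strengths, $D_\mu\phi$ and $y$. The minimum is therefore unique up to gauge transformations, and the $L^2$ norms of these quantities are controlled by the initial energy for as long as a solution exists.

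The nonlinear theory then also has a causal cone. The density in Eq. (2) is the time component of a conserved gauge-invariant current $J^\mu$. Let $\mathcal N$ be the set of covectors $n$ with $n\cdot u>0$ for which the kinetic terms are positive with respect to the time $n\cdot x$. Equation (2), written for that time, shows that these are exactly the covectors with $n\cdot u>0$ for which $n\cdot J$ is positive definite. So $\mathcal N$ is an open convex cone containing $dt$. Let $\mathcal N^*$ be its dual, which is the forward light cone in the usual theory.

A smooth solution that is initially the vacuum outside a compact set $\Sigma$ remains the vacuum outside $\Sigma+\mathcal N^*$. Indeed, any later point outside this set is the apex of a pyramid whose base at $t=0$ misses $\Sigma$ and whose lateral faces have outward conormals in $\mathcal N$. The fluxes of $J$ through those faces are nonnegative and sum to zero. Hence the covariant fields vanish on the faces and at the apex.

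### 3.2 QED Limit

An indefinite energy need not produce growing modes. Terms linear in velocities can stabilize a system gyroscopically, and both $\kappa$ and $\vec k$ multiply such terms. The next result shows that no stabilization of this kind occurs in the photon sector.

The photon lagrangian is $L(E,B)+(k_\mu x^\mu)E\cdot B$. Here $L$ has the form of $L_r$ and contains all 19 components of $k_F$, while $k_\mu=(k_0,\vec k)$ is proportional to $k_{AF}$.

**Theorem 2.** *Assume $\epsilon>0$ and $\beta(v)>0$ for some $v$, so that the CPT-even theory has positive energy in some frame. Then all plane waves with real wave vector have real frequency if and only if there is a $v$ with*

$$
k_0+\vec k\cdot v=0,\qquad\beta(v)\ge0 . \tag{8}
$$

By Eq. (2) and steps 2 and 3 above, condition (8) says that some observer finds a nonnegative energy. Each gluon obeys the same linearized equations. In the pure gluon sector, under the same assumption, the absence of growing modes is thus equivalent to positivity of the exact nonlinear energy for some $u$.

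*Proof.* Passing to adapted coordinates changes frequencies only by real amounts. With $\mathcal D=\epsilon E+\kappa B$ and $H=\beta B-\kappa^TE$, the Ampère law is $\nabla\times H-\dot{\mathcal D}=\vec k\times E+k_0B$. A wave $e^{i(p\cdot\vec x-\omega t)}$ with $\omega\ne0$ has $E=\omega a$ and $B=p\times a$ for some amplitude $a$, and its Gauss law follows from the Ampère law. The equation for $a$ is

$$
\mathcal Ma+i(\omega\vec k+k_0p)\times a=0, \tag{9}
$$

where $\mathcal M$ is the symmetric matrix defined by $a\cdot\mathcal Ma=2L(\omega a,p\times a)$.

If (8) holds, use coordinates adapted to that $v$, in which $k_0=0$ and $\beta\ge0$. Contracting Eq. (9) with $a^\dagger$ gives a quadratic equation for $\omega$ with real coefficients. Its leading coefficient $a^\dagger\epsilon a$ is positive, and its constant term $-B^\dagger\beta B$ is nonpositive. So $\omega$ is real.

For the converse, suppose (8) has no solution, and use coordinates in which $\beta>0$.

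*The dispersion relation.* Since $\mathcal Mp=O(\omega)$ and $p\cdot\mathcal Mp=\omega^2\,p\cdot\epsilon p$, one has $\det\mathcal M=\omega^2G(\omega,p)$. The function $G$ is homogeneous of degree four in $(\omega,p)$, and is a quartic in $\omega$ with leading coefficient $\det\epsilon$. For any symmetric matrix, $\det(\mathcal M+i\,c\times)=\det\mathcal M-c\cdot\mathcal Mc$. Equation (9) therefore gives

$$
G(\omega,p)=q(\omega,p),\qquad q=2L(\omega\vec k+k_0p,\;p\times\vec k). \tag{10}
$$

This is a form of the known dispersion relation [16]. It is even in $k_\mu$.

*The CPT-even frequencies.* For a real pair $X=(\mathcal D,B)$, define

$$
\mathcal H(X)=\tfrac12(\mathcal D-\kappa B)\cdot\epsilon^{-1}(\mathcal D-\kappa B)+\tfrac12B\cdot\beta B,\qquad S(X)=\mathcal D\times B .
$$

The form $\mathcal H$ is positive definite, and

$$
L(E,B)=\max_{\mathcal D}\,[\mathcal D\cdot E-\mathcal H(\mathcal D,B)] . \tag{11}
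$$

Fix $p\neq0$. On the four-dimensional space of $X$ transverse to $p$, the form $s(X)=p\cdot S(X)/|p|^2$ has signature $(2,2)$. The Maxwell equations for $k_\mu=0$, namely $\omega B=p\times E$ and $\omega\mathcal D=-p\times H$, are the eigenvalue problem $\nabla\mathcal H=\omega\nabla s$ on this space. Its four independent eigenvectors account for all roots of $G$. These therefore obey $t_1\le t_2<0<t_3\le t_4$, and $t_3$ is the minimum of $\mathcal H/s$ over $s>0$.

Any $X$ is transverse to $p=S(X)$, and it has $s=1$ for this $p$. Hence

$$
t_3\le\mathcal H(X)\quad\text{at}\quad p=S(X)\ne0 . \tag{12}
$$

*Choice of a wave vector.* The aim is to find $p\ne0$ such that

$$
q(w,p)>0\quad\text{for all real }w\le t_3 . \tag{13}
$$

If $\vec k=0$, then $k_0\ne0$ and $q=k_0^2\,p\cdot\epsilon p$, so any $p$ will do. Assume now that $\vec k\neq0$.

By Eq. (11), $\beta(v)\ge0$ if and only if $v\cdot S(X)\le\mathcal H(X)$ for all $X$. The set $\mathcal S$ of such $v$ is thus the polar of the convex hull $\mathcal K$ of $\{S(X):\mathcal H(X)\le1\}$. Both sets are compact and convex, with the origin in their interiors.

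The function $k_0+\vec k\cdot v$ has no zero on $\mathcal S$. Reversing $k_\mu$ if necessary, it follows that $\Omega\equiv-k_0>\max_{\mathcal S}\vec k\cdot v$. The bipolar theorem then gives $\vec k\in\Omega'\mathcal K$ for some $0<\Omega'<\Omega$. So there are finitely many fields $X_j$ with

$$
\sum_jS(X_j)=\vec k,\qquad\sum_j\mathcal H(X_j)<\Omega . \tag{14}
$$

Two fields suffice, by the rank-reduction argument of Barvinok and Pataki [17]. The sums in (14) are four linear functions of the matrix $Z=\sum X_jX_j^T$. The positive-semidefinite matrices on which these functions take the given values form a compact convex set. Take an extreme point $Z$. If its rank were at least three, the symmetric matrices supported on its range would form a space of dimension at least six. Some nonzero $\Delta$ in that space would be annihilated by all four functions, and $Z\pm\delta\Delta$ would lie in the set for small $\delta$. This contradicts extremality.

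A rotation of the pair $(X_1,X_2)$ leaves $Z$ unchanged, so one may also arrange $\vec k\cdot B_1=0$. In this proof subscripts label the two fields, with $S_j=S(X_j)$ and $\mathcal H_j=\mathcal H(X_j)$. There are two cases.

(i) Suppose $S_2\times\vec k\ne0$, and take $p=S_2$. The vector $B_1$ is orthogonal to $\vec k$ and to $S_1$, and hence to $p$. Therefore

$$
p\times\vec k=p\times(\mathcal D_1\times B_1)=cB_1,\qquad c=-p\cdot\mathcal D_1\neq0 .
$$

Also $w\vec k+k_0p=wS_1-(\Omega-w)p$. Inserting the trial value $\mathcal D=c\mathcal D_1$ in Eq. (11) gives

$$
\tfrac12\,q(w,p)\ge c^2(\Omega-w-\mathcal H_1).
$$

By (14), this is positive for $w\le\mathcal H_2$. With (12), condition (13) follows.

(ii) Otherwise $S_j=\tau_j\vec k$ with $\tau_1+\tau_2=1$. By (14), one index satisfies $\mathcal H_j<\tau_j\Omega$, so that $\tau_j>0$. For $p=S_j$ one finds $q=(w-\tau_j\Omega)^2\,\vec k\cdot\epsilon\vec k$. This is positive for $w\le\mathcal H_j$, and (13) again follows from (12).

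*The growing mode.* At wave vector $p/\sqrt\tau$ and frequency $w/\sqrt\tau$, Eq. (10) becomes

$$
G(w,p)-\tau q(w,p)=0 .
$$

Suppose all four roots were real for every $\tau>0$. By (13), $t_3$ is never a root. The roots vary continuously, so the number of them below $t_3$ is independent of $\tau$. For small $\tau$ this number is at least two, because $t_1,t_2<t_3$.

On the other hand, $G/q$ is continuous on $(-\infty,t_3]$. Since $q$ has degree at most two, $G/q$ tends to $+\infty$ as $w\to-\infty$, with nonzero derivative for all sufficiently negative $w$. For large $\tau$ there is thus exactly one root below $t_3$, and it is simple. This is a contradiction. Hence a complex-conjugate pair of frequencies occurs for some $\tau$, and one of the two waves grows. ∎

### 3.3 All Observers

Each fermion multiplet $\psi$ has six spin and generation components. Its kinetic term is $\frac i2\psi^\dagger\Gamma^\mu\overleftrightarrow{D}_{\!\mu}\psi$, with hermitian matrices $\Gamma^\mu$. There is also a hermitian nonderivative bilinear for each multiplet, and the Yukawa couplings are arbitrary matrices in spin and generation space. This includes all the coefficients $a_\mu$, $c_{\mu\nu}$ and $H_{\mu\nu}$ of Ref. [2].

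**Theorem 3.** *Suppose that in every inertial frame $\epsilon_r$, $K^{00}$ and $\Gamma^0$ are positive and the bosonic energy is bounded below on localized configurations. Suppose also that no fermion mode in the vacuum has spacelike four-momentum. Then the full lagrangian is Lorentz invariant after a constant linear redefinition of the fermion multiplets.*

Positivity of $\Gamma^0$ is the condition for a hermitian hamiltonian used in Ref. [10]. A spacelike four-momentum gives a negative energy in some frame, whether it is assigned to a particle or to an antiparticle. The hypothesis on the modes need hold only after some allowed redefinition of field phases.

*Proof.* Conditions (4)–(7) hold for all $|v|<1$, and by continuity for $|v|=1$. Condition (4) gives $k_r=0$.

Let $F=n\wedge a$ be a null field, with $n^2=0$ and $n\cdot a=0$. Approximating $n$ by timelike covectors, positivity of $\epsilon_r$ in all frames gives $L_r(F)\ge0$. But $F$ has $E=-v\times B$ for the unit vector $v$ along its direction of propagation, so $\beta_r(v)\ge0$ gives $L_r(F)\le0$.

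Thus $L_r(E,B)=0$ for every orthonormal pair $E,B$. Reversing $B$ shows that $E\cdot\kappa_rB=0$ and $E\cdot\epsilon_rE=B\cdot\beta_rB$ for all such pairs. Hence $\kappa_r$ and $\epsilon_r=\beta_r$ are multiples of the identity, and $L_r$ is Lorentz invariant. Condition (7) now shows that $b^{\mu\nu}$ annihilates every null field. Null fields span the two-forms, so $b=0$.

The same two inequalities give $K(n,n)=0$ for null $n$, so ${\rm Re}\,K\propto\eta$. By (6), $K$ is semidefinite on the complex covectors orthogonal to $n$. Since $K(n,n)=0$, it follows that $K(n,a)=0$ whenever $n\cdot a=0$. So ${\rm Im}\,K$ also annihilates every null field and vanishes.

For the fermions, normalize each multiplet so that $\Gamma^0=1$. In each charge sector the one-particle hamiltonian is $\alpha\cdot p+\mu$, where $\alpha^j$ and $\mu$ are hermitian. Positivity of $\Gamma^0$ in all frames implies $(\alpha\cdot p)^2\le|p|^2$. The absence of spacelike momenta implies $(\alpha\cdot p+\mu)^2\ge|p|^2$. At large $|p|$ these give $(\alpha\cdot p)^2=|p|^2$. What remains is

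$$
\{\alpha\cdot p,\mu\}+\mu^2\ge0\quad\text{for all }p,
$$

which forces $\{\alpha^j,\mu\}=0$.

On each multiplet the $\alpha^j$ therefore form a Clifford algebra, and they are unitarily equivalent to a direct sum of blocks $\pm\sigma^j$. The matrix $\mu$ connects only blocks of opposite sign, and between them it is proportional to the identity in spin space. Every nonderivative bilinear and Yukawa matrix appears as a block of $\mu$, so all are Lorentz scalars. The gauge couplings involve only $\Gamma^\mu$ and are invariant too. ∎

## 4 Applications

### 4.1 Electroweak Vacuum

When the dimensionless coefficients are small and $|v|$ is not close to 1, inequalities (5)–(7) hold automatically. The criterion then reduces to (4), whether or not the Gauss laws are imposed.

In particular, the CPT-odd gauge coefficients need not vanish for stability. If they are the only coefficients present, some inertial observer finds a nonnegative energy exactly when $k_1,k_2,k_3$ span a spacelike subspace. That observer is unique if the three are linearly independent. It is not enough for each vector to be spacelike. Nor is it enough for the photon coefficient to vanish, as the choice $k_1=-k_2\tan^2\theta_W$ with $k_2$ timelike shows.

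Condition (7) is stronger than stability against small fluctuations. Let $b=b_B$ be the only nonzero coefficient, and take $v=0$. With $m_H^2=4\lambda\nu^2$, Theorem 1 gives the exact threshold

$$
|b|\le\frac{m_H}{\sqrt2\,\nu}\approx0.51 ,
$$

which in this case also holds with the Gauss laws imposed.

For comparison, consider a small Higgs fluctuation $\varphi$ of momentum $p$ in unitary gauge. It couples to the magnetic fields through $\sqrt2\,\nu\varphi\;b\cdot(B_\gamma\cos\theta_W-B_Z\sin\theta_W)$. Minimizing over the photon and $Z$ fields leaves $\frac12|\varphi|^2$ multiplied by

$$
p^2+m_H^2-2\nu^2|b_\perp|^2\Big(\cos^2\theta_W+\frac{p^2\sin^2\theta_W}{p^2+m_Z^2}\Big),
$$

where $b_\perp$ is the part of $b$ transverse to $p$.

The measured masses obey $m_H\tan\theta_W<m_Z$. This expression is therefore nonnegative for all $p$ exactly when $|b|\le m_H/(\sqrt2\,\nu\cos\theta_W)\approx0.58$. Between the two thresholds the vacuum is linearly stable, but long tubes of symmetric phase make the energy unbounded below.

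### 4.2 Birefringent QED

It might be expected that the CPT-odd photon term is stable whenever $k_\mu$ is spacelike with respect to both CPT-even modes. Theorem 2 shows that this is false.

Take $\beta=1$, $\kappa=0$ and $\epsilon={\rm diag}(c_1^{-2},c_2^{-2},c_3^{-2})$, with $c_1>c_2>c_3$. Let $\vec k$ point along the optic axis $m=(m_1,0,m_3)$, where

$$
m_1^2=\frac{c_1^2-c_2^2}{c_1^2-c_3^2},\qquad m_3^2=\frac{c_2^2-c_3^2}{c_1^2-c_3^2}.
$$

Both modes have phase speed $c_2$ in this direction. So $k_\mu$ lies outside both cones when $|k_0|<c_2|\vec k|$.

By reflection symmetry and convexity, the maximum of $m\cdot v$ over $\mathcal S$ is attained at $v_2=0$. In that plane, $\beta(v)\ge0$ reads

$$
v_1^2+v_3^2\le c_2^2,\qquad \frac{v_1^2}{c_3^2}+\frac{v_3^2}{c_1^2}\le1 .
$$

Both inequalities are saturated at $v_*=(c_3m_1,0,c_1m_3)$. The identity

$$
(c_1+c_3)\,m=v_*+c_1c_3\,(m_1/c_3,\,0,\,m_3/c_1)
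$$

expresses $m$ as a positive combination of the two outward normals there, so $v_*$ is the maximizer. Since $\mathcal S=-\mathcal S$, all frequencies are real if and only if

$$
\frac{|k_0|}{|\vec k|}\le m\cdot v_*=c_2-\frac{(c_1-c_2)(c_2-c_3)}{c_1+c_3}.
$$

Any biaxial $k_F$ of this type, however small, thus opens a range of $k_{AF}$ that is spacelike for both modes and yet produces exponentially growing waves.
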